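# Critical Behavior of the Kramers Escape Rate in Asymmetric Field Theories on Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study activated escape for a Ginzburg-Landau field with an asymmetric double-well potential $V$ on a $d$-dimensional sphere of radius $R$. For $2\le d\le6$ and every potential with $V''''>0$, we prove that the activation barrier has exactly one phase transition as $R$ varies, and that it is of second order. The transition state is uniform up to a critical radius. At every larger radius it is an instanton that is unique and nondegenerate up to rotations. We find the critical exponents of the rate prefactor on both sides. The dimension six is sharp. For quartic potentials in all higher dimensions we find the exact tricritical asymmetry, beyond which the transition is of first order. On flat tori, first-order transitions already occur in two dimensions.

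**KEY WORDS:** Kramers rate, droplet nucleation, instanton, false vacuum, fluctuation determinant, tricritical point, stochastic Ginzburg-Landau models.

## 1. Introduction

Under weak noise of strength $\epsilon$, a classical field leaves a locally stable state at a rate of the Kramers form $\Gamma\sim\Gamma_0e^{-\Delta W/\epsilon}$. Both factors are determined by a saddle point of the energy, the transition state. Maier and Stein [1] discovered that this saddle bifurcates at a critical system size, producing a second-order transition in $\Delta W$. Stein [2] solved an asymmetric cubic model on a ring and found the same behavior. He suggested that it persists for all potentials of degree at most four.

The one-dimensional problem is now well understood. The order of the transition is decided by the period of an associated oscillator [3], and Schaaf's criterion [4] shows that this period is monotone for quartic wells. Assuming such monotonicity, Berglund and Gentz [5] proved the rate formula at all lengths, including the critical one. Further rigorous one-dimensional results are in [6].

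In higher dimensions there is no period function. Berglund, Di Gesù and Weber [7] proved the rate formula for the symmetric well on a two-dimensional torus below the critical size. The closest work to ours is that of Caju, Gaspar, Guaraco and Matthiesen [8]. They showed, for general potentials, that transition states on a sphere are axially symmetric and have one unstable direction. They proved uniqueness for the symmetric well, where the domain wall lies on the equator. For an asymmetric well the position of the wall is one of the unknowns. On $S^4$ the problem also describes vacuum decay on a fixed de Sitter background, where the uniform and nonuniform saddles are the Hawking-Moss and Coleman-De Luccia instantons [9]. Their crossover for quartic potentials has been studied perturbatively and numerically [10].

The purpose of this paper is to determine the transition state on spheres without any symmetry or exact solvability of the potential, and so to find how far the suggestion of [2] holds beyond one dimension.

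We use the conformal identities of Kazdan and Warner [11]. The sign condition in Sec. 3.2 is, after a shift of the field, the one in a Liouville theorem of Brezis and Li [12]. Deducing uniqueness from nondegeneracy by continuation follows Frank and Lenzmann [13]. The main new steps are the monotonicity argument of Sec. 3.4 and the reflection argument of Sec. 5.1.

Our theorems concern the barrier, the transition state and the determinants in the Kramers formula. As in [2], we take that formula as the definition of the rate. We do not prove an exit-time law for the stochastic equation, which requires a cutoff or renormalization when $d\ge2$.

## 2. The Model

Let $X$ be the unit sphere $S^d$, $d\ge2$. In Sec. 5 we also allow a flat torus. On $X$ dilated by the factor $R$, the field obeys
$$\dot u=R^{-2}\Delta u-V'(u)+\epsilon^{1/2}\xi,$$
where $\xi$ is space-time white noise. Put $\lambda=R^2$ and write $\langle\cdot\rangle$ for the average over $X$. The energy per unit volume is
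$$\mathcal E_\lambda[u]=\Big\langle\frac{|\nabla u|^2}{2\lambda}+V(u)\Big\rangle .$$
We assume throughout:

**(H)** $V$ is real analytic on $I=[u_-,u_+]$. Its only critical points there are nondegenerate minima at $u_\pm$ and a nondegenerate maximum at $a$. Moreover $V''''>0$ on $I$, and $V$ increases away from $I$.

Every quartic double well satisfies (H). The saddle height and the activation barrier are
$$m(\lambda)=\inf_\gamma\max_{u\in\gamma}\mathcal E_\lambda[u],\qquad \Delta W=2R^d|X|\,\big(m(\lambda)-V(u_-)\big),$$
where $\gamma$ runs over continuous paths in $H^1(X)$ from $u_-$ to $u_+$.

Truncating a field to $I$ does not raise its energy. We may therefore continue $V$ smoothly outside $I$, without new critical points, so that it is quadratic at infinity. Then $\mathcal E_\lambda$ is $C^2$ and satisfies the Palais-Smale condition. Its critical points solve
$$\Delta u+f(u)=0,\qquad f=-\lambda V'. \tag{1}$$
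By the maximum principle, every solution other than $u_\pm$ takes values in the interior of $I$. Solutions are therefore precompact in $C^\infty$ for bounded $\lambda$.

A *transition state* is a solution with energy $m(\lambda)$. The Hessian at a solution is $\Lambda_u=-\lambda^{-1}\Delta+V''(u)$. On the sphere we call a function *zonal* if it depends only on $y=x\cdot e$, for a unit vector $e$. An *instanton* is a nonconstant zonal solution that is nondecreasing in $y$.

**Lemma 1.**

(i) Every solution $u\ne u_\pm$ lies on a path from $u_-$ to $u_+$ along which the energy is maximal only at $u$. The least energy of such a solution is $m(\lambda)$.

(ii) On the sphere, a transition state has exactly one negative eigenvalue, and is either $a$ or an instanton.

*Proof.* For the sphere these are Theorems 2.3 and 2.7 of [8], together with the construction used there. We recall the proof of (i), since we also need it on the torus.

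The lowest eigenvalue of $\Lambda_u$ is negative. This is clear for $u=a$. If $u$ is nonconstant, its derivative along some Killing field is a nonzero zero mode with mean zero, so zero is not the lowest eigenvalue.

Let $\varphi>0$ be the lowest eigenfunction. For small $t>0$, $u+t\varphi$ is a strict subsolution. The noiseless flow carries it monotonically up to a solution $v$, lowering the energy. If $v\ne u_+$, then $v$ is also unstable. Subtracting a small multiple of its lowest eigenfunction gives a supersolution between $u+t\varphi$ and $v$, which the flow cannot cross. Hence $v=u_+$.

In the same way $u-t\varphi$ flows to $u_-$. This constructs the path and shows $m\le\mathcal E_\lambda[u]$. The mountain pass theorem supplies a solution with equality. ∎

On the sphere, define
$$\kappa=-V''(a),\qquad \lambda_c=R_c^2=\frac d\kappa,\qquad \delta=1-\frac{\lambda_c}{\lambda},\qquad C=V''''(a)+\frac{6-d}{d+2}\,\frac{V'''(a)^2}{\kappa}.$$
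Note that $C>0$ when $d\le6$.

**Theorem 1.** Let $X=S^d$ with $2\le d\le6$.

(a) For $R\le R_c$, the only transition state is the constant $a$.

(b) For every $R>R_c$, the transition state is an instanton. It is unique up to rotations and depends analytically on $R$. Its Hessian has one negative eigenvalue, and its only zero modes are the $d$ rotational ones.

(c) The saddle height equals $V(a)$ for $R\le R_c$ and is analytic for $R>R_c$. As $R\downarrow R_c$,
$$m=V(a)-\frac{(d+3)\kappa^2}{2(d+1)C}\,\delta^2+O(\delta^3). \tag{2}$$

Thus $\Delta W$ has exactly one singularity, a jump in its second derivative.

We say that there is a *first-order transition at $R_*$* if three things hold: $m=V(a)$ for $R\le R_*$; a nonconstant transition state coexists with $a$ at $R_*$; and $m\le V(a)-c(R-R_*)$ just above $R_*$, for some $c>0$.

After rescaling and an affine change of the field, a quartic double well has the form
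$$V(u)=-\tfrac12u^2-\tfrac g3u^3+\tfrac14u^4,\qquad g\ge0. \tag{3}$$
The quartic example in [2] has $g=1$, and the cubic model arises as $g\to\infty$.

**Theorem 2.** Let $X=S^d$ with any $d\ge2$, and let $V$ be given by (3).

(a) Suppose $2(d-6)g^2\le3(d+2)$. Then $0$ is the only transition state for $R\le R_c=\sqrt d$. Just above $R_c$ the transition state is an instanton, unique up to rotations, which tends to $0$ as $R\downarrow R_c$. If the inequality is strict, (2) holds. In the case of equality, $V(0)-m\sim c\,\delta^{3/2}$ with $c>0$.

(b) Suppose $2(d-6)g^2>3(d+2)$. Then there is a first-order transition at some $R_*<R_c$.

Theorem 1 is proved in Sec. 3 and Theorem 2 in Sec. 5.

## 3. The Transition State

### 3.1 Two orthogonality relations

Put $q=1-y^2$. Primes on functions of the field denote $d/du$, and primes on zonal functions denote $d/dy$. For zonal $u$, Eq. (1) reads
$$qu''-dyu'+f(u)=0, \tag{4}$$
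and the surface measure is proportional to $d\nu=q^{d/2-1}dy$.

Let $u$ be an instanton. Differentiating (4) shows that $u'\ge0$ is a zonal solution of a linear elliptic equation on $S^{d+2}$. By the strong maximum principle, $u'>0$ on all of $[-1,1]$.

Introduce two functions of the field,
$$b=f'-d,\qquad G=\tfrac{d+2}2f-\tfrac{d-2}2\,u\,b,$$
and let $\mathcal G$ be their linear span. Let $\mathcal L=\Delta+f'(u)=-\lambda\Lambda_u$. For a linear function $\ell$ on the sphere, Bochner's formula gives
$$\Delta(\nabla\ell\cdot\nabla u)=\nabla\ell\cdot\nabla\Delta u-2\ell\,\Delta u+(d-2)\nabla\ell\cdot\nabla u .$$
Together with (1) and $\Delta\ell=-d\ell$, this yields
$$\mathcal L\ell=\ell\,b(u),\qquad \mathcal L\big(\nabla\ell\cdot\nabla u-\tfrac{d-2}2\ell u\big)=\ell\,G(u).$$
Hence every zero mode is orthogonal to $\ell\,h(u)$ for all $h\in\mathcal G$.

Let $x_1$ be a coordinate orthogonal to $e$. Take $\ell=x_1$ and the rotational zero mode $x_1u'(y)$. We obtain
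$$\int_{-1}^1h(u)\,d\mu=0\quad(h\in\mathcal G),\qquad d\mu=q^{d/2}u'\,dy. \tag{5}$$
If $w$ is a zonal zero mode, the choice $\ell=y$ gives
$$\int_{-1}^1\eta\,h(u)\,d\mu=0\quad(h\in\mathcal G),\qquad \eta=\frac{y\,w}{q\,u'}. \tag{6}$$

We record one consequence of (5). The function $b(u)$ vanishes somewhere on every instanton. So if instantons converge to a constant $k$ as $\lambda\to\lambda_0$, then $V'(k)=0$ and $-\lambda_0V''(k)=d$. That is,
$$k=a\quad\text{and}\quad\lambda_0=\lambda_c. \tag{7}$$

The dimension six enters through the identity
$$2(G'b-Gb')=\frac{6-d}2\,b^2+\frac{d+2}2\big(f'^2-2ff''-d^2\big). \tag{8}$$
By (H), $f'''<0$ and $f$ has the sign of $u-a$ inside $I$. Since $(f'^2-2ff'')'=-2ff'''$, the function $f'^2-2ff''$ has its strict minimum on $I$ at $a$. Its value there is $(\lambda\kappa)^2$. Hence, for $d\le6$,
$$G'b-Gb'>0\quad\text{on }I\text{ if }\lambda>\lambda_c,\qquad\text{on }I\setminus\{a\}\text{ if }\lambda=\lambda_c. \tag{9}$$

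We also use three elementary facts. The function $b$ is strictly concave, $b(u_\pm)<0$, and $\Psi=G/b$ satisfies
$$\Psi(u_-)=-\tfrac{d-2}2u_-\ \ge\ -\tfrac{d-2}2u_+=\Psi(u_+). \tag{10}$$

### 3.2 $R\le R_c$

Let $d\le6$ and $\lambda\le\lambda_c$. We show that there is no instanton. By (5), it suffices to find an element of $\mathcal G$ that is positive on $I\setminus\{a\}$.

If $f''(a)=0$, the concave function $b$ has its strict maximum $\lambda\kappa-d\le0$ at $a$. Then $-b$ is such an element.

Otherwise, replacing $u$ by $-u$ if necessary, assume $f''(a)>0$. First take $\lambda=\lambda_c$. Then $b$ has simple zeros at $a$ and at some $a_1\in(a,u_+)$, and it is positive only between them.

Since $G(a)=0$, the ratio $\Psi$ extends smoothly through $a$. By (9) it is strictly increasing on $[u_-,a_1)$ and on $(a_1,u_+]$. Let $\beta$ be its value at $a$. By (10), $\beta>\Psi(u_-)\ge\Psi(u_+)$. So $\Psi-\beta$ has the sign of $b$ on each of the three intervals cut out by $a$ and $a_1$. Also $G(a_1)=\frac{d+2}2f(a_1)>0$. Therefore
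$$G-\beta b>0\quad\text{on }I\setminus\{a\}.$$

Now keep $\beta$ fixed and vary $\lambda$. The function $G-\beta b$ is affine in $\lambda$. At $\lambda=0$ it equals $d(\beta+\frac{d-2}2u)$, which is positive on $I$ because $\beta>-\frac{d-2}2u_-$. It is therefore positive on $I\setminus\{a\}$ for all $\lambda\le\lambda_c$.

With Lemma 1(ii), this proves Theorem 1(a).

### 3.3 The bifurcation

This subsection applies in every dimension. We give the first computation in a form that also covers the torus.

Let $\sigma$ be the first nonzero eigenvalue of $-\Delta$, let $Y$ be a corresponding eigenfunction, and put $\lambda_c=\sigma/\kappa$. At $\lambda_c$ the Hessian at $a$ is $A=\kappa(-\Delta/\sigma-1)$. By parity, $Y^2$ is orthogonal to $\ker A$, so we may define $Y_2=-\frac12V'''(a)A^{-1}Y^2$. Taylor expansion gives, for real $s$ and $t$,
$$\mathcal E_{\lambda_c}[a+sY+s^2Y_2+t]=V(a)-\tfrac\kappa2t^2+Q(Y)s^4+o(t^2+s^4), \tag{11}$$
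where
$$Q(Y)=\frac{V''''(a)}{24}\langle Y^4\rangle-\frac{V'''(a)^2}8\langle Y^2A^{-1}Y^2\rangle .$$

On the sphere take $Y=y$. We have
$$\langle y^2\rangle=\frac1{d+1},\qquad\langle y^4\rangle=\frac3{(d+1)(d+3)},$$
and $y^2-\langle y^2\rangle$ is an eigenfunction of $-\Delta$ with eigenvalue $2(d+1)$. It follows that
$$\kappa A^{-1}y^2=\frac{dy^2-2}{d+2},\qquad Q(y)=\frac C{8(d+1)(d+3)}. \tag{12}$$

Among zonal functions, $\ker A$ is spanned by $y$. The Lyapunov-Schmidt reduction therefore gives an analytic reduced energy in one variable $s$. It is even in $s$, by the reflection $y\to-y$, and equals
$$V(a)-\frac{\kappa\delta}{2(d+1)}s^2+Q(y)s^4+O(|\delta|s^4+s^6). \tag{13}$$
So all nonconstant zonal solutions near $(\lambda_c,a)$ lie on a single analytic curve,
$$u=a+sy+s^2Y_2+O(s^3),\qquad \kappa\delta=\frac{Cs^2}{2(d+3)}+O(s^4). \tag{14}$$
The instantons are those with $s>0$. If $C>0$, there is exactly one instanton near $a$ for each small $\delta>0$. Inserting (14) into (13) shows that its energy is the right side of (2).

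### 3.4 $R>R_c$

Let $d\le6$ and $\lambda>\lambda_c$. We must exclude a zonal zero mode at all such radii. This follows from two lemmas.

**Lemma 2.** Every nonzero $h\in\mathcal G$ has at most two zeros in $(u_-,u_+)$.

*Proof.* Since $b(a)>0$, the concave function $b$ has exactly two zeros $a_0<a_1$ in $I$. This covers the multiples of $b$.

Consider $h=G-\beta b$. By (9), $G$ does not vanish at $a_0$ or $a_1$, so the zeros of $h$ are the solutions of $\Psi=\beta$. Again by (9), $\Psi$ is strictly increasing on each of $(u_-,a_0)$, $(a_0,a_1)$ and $(a_1,u_+)$. Each interval therefore contains at most one zero. By (10), all values of $\Psi$ on the first interval exceed all its values on the third. These two intervals cannot both contain a zero. ∎

**Lemma 3.** Let $u$ be an instanton. Let $w$ be a zonal zero mode with $w<0$ on $[-1,y_0)$ and $w>0$ on $(y_0,1]$. Then there is $y_*\in(-1,1)$ such that $\eta$ is strictly decreasing on $(-1,y_*)$ and strictly increasing on $(y_*,1)$.

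*Proof.* Put $\Phi=qw'-(d-2)yw$. The equation $\mathcal Lw=0$ becomes
$$\Phi'=-\big(f'(u)+d-2\big)w. \tag{15}$$
Since $d\ge2$, we have $\Phi(\pm1)\le0$. Also $\Phi(y_0)=qw'(y_0)>0$.

Because $f'$ is concave and $u$ is monotone, the set where $f'(u)+d-2>0$ is an interval. As $y$ goes from $-1$ to $y_0$, Eq. (15) shows that $\Phi$ is first nonincreasing, then increasing, then nonincreasing. Some of these stages may be absent. Since $\Phi$ starts nonpositive and ends positive, it is positive on an interval ending at $y_0$ and nowhere else in $[-1,y_0]$.

The same argument applies starting from $y=1$. Thus $\{\Phi>0\}$ is a single interval $(s_1,s_2)$.

Next put $Z=qu'$. By (4), $Z'=(d-2)yu'-f$. Hence $w'Z-wZ'=\Phi u'+wf$, and
$$N:=Z^2\eta'=wZ+y(\Phi u'+wf).$$
Differentiating and using (15), we find
$$N'=2\Phi u'+(d-2)ywu'+y(\Phi u''+w'f).$$
By (4) and the definition of $\Phi$,
$$q(\Phi u''+w'f)=dy\Phi u'+(d-2)ywf .$$
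Combining these gives $qN'=(d-2)yN+2\Phi u'$, that is,
$$\big(q^{d/2-1}N\big)'=2q^{d/2-2}u'\,\Phi. \tag{16}$$

At the poles $f=dyu'$ and $\Phi=-(d-2)yw$, so $N=2wu'$ there. Thus $N(-1)<0<N(1)$.

By (16), $q^{d/2-1}N$ is nonincreasing on $(-1,s_1]$, so it is negative there. It is nonincreasing on $[s_2,1)$, so it is positive there. In between it is strictly increasing. Hence $N$ has exactly one zero $y_*$, where it changes from negative to positive. ∎

Call an instanton *admissible* if the second zonal eigenvalue of $\Lambda_u$ is nonnegative.

**Proposition 1.** An admissible instanton has no zonal zero mode.

*Proof.* The lowest zonal eigenvalue is negative, so a zonal zero mode $w$ would be the second zonal eigenfunction. By Sturm's theorem it has exactly one zero, and it does not vanish at the poles. After a choice of sign, Lemma 3 applies.

The space $\mathcal G$ is two-dimensional by (9). Choose a nonzero $h\in\mathcal G$ with $\int_{-1}^{y_*}h(u)\,d\mu=0$. By (5), also $\int_{y_*}^1h(u)\,d\mu=0$.

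So $h(u)$ changes sign at some $y_1<y_*$ and at some $y_2>y_*$. By Lemma 2 it has no other zeros. We may assume its signs are $+,-,+$. Then
$$\int_{-1}^1\eta\,h(u)\,d\mu=\int_{-1}^{y_*}\big(\eta-\eta(y_1)\big)h(u)\,d\mu+\int_{y_*}^1\big(\eta-\eta(y_2)\big)h(u)\,d\mu .$$
By Lemma 3, both integrands are positive except at $y_1$ and $y_2$. This contradicts (6). ∎

We now prove Theorem 1(b) and (c). For $\lambda>\lambda_c$ the constant $a$ has at least $d+2$ negative eigenvalues. By Lemma 1(ii), every transition state is therefore an admissible instanton. It remains to show that, for a fixed pole $e$, there is only one admissible instanton at each $\lambda$.

By Proposition 1 and the implicit function theorem, each admissible instanton lies on a locally unique analytic branch parametrized by $\lambda$. The branch remains admissible, because $u'>0$ on $[-1,1]$ and positivity of the second zonal eigenvalue are open conditions.

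By compactness, a limit of admissible instantons is either admissible or constant. By (7), a constant limit can occur only at $\lambda_c$. Every branch therefore extends to all $\lambda>\lambda_c$. There is no instanton at $\lambda_c$ by Sec. 3.2, so every branch tends to $a$ as $\lambda\downarrow\lambda_c$.

By (14), all branches coincide near $\lambda_c$. By local uniqueness they coincide everywhere. This proves uniqueness, analyticity and (2).

Finally, decompose the kernel of $\Lambda_u$ into spherical harmonics on $S^{d-1}$:

- Degree zero contributes nothing, by Proposition 1.
- In degree one the zero modes $x_iu'(y)$ have the positive radial factor $\sqrt q\,u'$. They are therefore the lowest states of that sector and span its kernel.
- In higher degrees the centrifugal term is strictly larger, so the operator is positive.

This completes the proof of Theorem 1. ∎

## 4. Rate prefactor

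We keep the assumptions of Theorem 1. Let $u$ be the transition state and $\lambda_{u,1}<0$ its negative eigenvalue. Let $n$ be its number of zero modes, and let $\mathcal V$ be the $L^2$ volume of its orbit under rotations, with $\mathcal V=1$ for a constant. Langer's formula [14] is
$$\Gamma_0=\frac{|\lambda_{u,1}|}{2\pi}\,\frac{\mathcal V}{(\pi\epsilon)^{n/2}}\,\mathcal D^{-1/2}, \tag{17}$$
where $\mathcal D$ is the ratio of the determinants at $u$ and $u_-$, with zero modes removed.

For $d\ge2$ this ratio needs regularization. We use the Carleman-Fredholm determinant [15] of order $k=\lfloor d/2\rfloor+1$:
$$F(\lambda,t)={\det}_k\Big[1+\big(V''(u)-V''(u_-)\big)(\Lambda_{u_-}+t)^{-1}\Big],\qquad\mathcal D=\lim_{t\to0}\frac{|F(\lambda,t)|}{|t|^n}.$$
It is defined because $(\Lambda_{u_-}+t)^{-1}$ belongs to the $k$th Schatten class. Near $t=0$, $F$ is analytic in $t$ and continuous in $\lambda$. Its zeros are the negatives of the eigenvalues of $\Lambda_u$, with multiplicity.

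Theorem 1 shows that $\Gamma_0$ is finite, positive and continuous at every $R\ne R_c$. In particular, no further divergence occurs at larger radii.

Near $R_c$ there are exactly $d+1$ small eigenvalues $\mu_0,\dots,\mu_d$. Write
$$F(\lambda,t)=H(\lambda,t)\prod_{j=0}^d(\mu_j+t).$$
By Cauchy's formula, $H$ is continuous near $(\lambda_c,0)$, and it does not vanish there. Since $\lambda_{u,1}\to-\kappa$ from both sides, we put $K=\kappa/\big(2\pi|H(\lambda_c,0)|^{1/2}\big)$.

### 4.1 $R<R_c$

Here $n=0$, and all $d+1$ small eigenvalues equal $d/\lambda-\kappa=\kappa|\delta|$. Hence
$$\Gamma_0\sim K\,(\kappa|\delta|)^{-(d+1)/2}\qquad(R\uparrow R_c). \tag{18}$$

### 4.2 $R>R_c$

Now $n=d$. To leading order, the remaining small eigenvalue is the second $s$-derivative of (13) divided by $\langle y^2\rangle$. By (14) it is asymptotic to $2\kappa\delta$.

In its induced metric, the orbit is a round $d$-sphere of radius $\rho$, where
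$$\rho^2=\frac{R^d|S^d|}d\,\langle|\nabla u|^2\rangle\sim\frac{2(d+3)R_c^d|S^d|}{(d+1)C}\,\kappa\delta .$$
Therefore
$$\Gamma_0\sim\frac{K|S^d|}{\sqrt{2\kappa\delta}}\Big(\frac{\rho^2}{\pi\epsilon}\Big)^{d/2}\ \propto\ \epsilon^{-d/2}\,\delta^{(d-1)/2}\qquad(R\downarrow R_c). \tag{19}$$

Setting $d=1$ in these exponents gives the simple pole below the transition and the finite limit above it that were found in [2]. For $d\ge2$ the shrinking of the orbit outweighs the soft mode, and the prefactor tends to zero from above. Both formulas describe the coefficient (17), in which $\epsilon\to0$ is taken before $R\to R_c$.

## 5. Asymmetric quartic potentials

We now take the potential (3). Here $a=0$ and $\kappa=1$, and on the sphere
$$C=\frac2{d+2}\big[3(d+2)-2(d-6)g^2\big].$$
For $d\le6$, Theorem 2 follows from Theorem 1. So on the sphere we assume $d\ge7$.

### 5.1 Continuous transitions

Let $u$ be an instanton, and let a bar denote the average with respect to $\mu$. The relation (5) for $h=b$ reads
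$$2g\,\overline u=3\,\overline{u^2}-\delta. \tag{20}$$
We also have
$$G/\lambda=\big(\tfrac{d+2}2-\tfrac{d-2}2\delta\big)u+\tfrac{6-d}2gu^2+(d-4)u^3 .$$
Multiply the relation (5) for $h=G$ by $4g/\lambda$ and use (20). This gives
$$\tfrac{d+2}2\,C\,\overline{u^2}+4(d-4)g\,\overline{u^3}=\delta\big[d+2+2(d-2)g\,\overline u\big]. \tag{21}$$

Suppose $C\ge0$ and $\lambda\le\lambda_c=d$, so that $\delta\le0$. Then (20) forces $g>0$ and $\overline u>0$, and (21) forces $\overline{u^3}\le0$. We shall prove that $\overline{u^3}>0$, which rules out the instanton.

Let $\tilde u(y)=u(-y)$ and $v=u+\tilde u$. Adding the equations for $u$ and $\tilde u$ gives
$$\Delta v+\lambda\big(1-u^2+u\tilde u-\tilde u^2\big)v=-\lambda g\,(u^2+\tilde u^2). \tag{22}$$
The coefficient of $v$ is at most $d$, which is the lowest Dirichlet eigenvalue of a hemisphere.

We claim that if $v(y_1)\ge0$ for some $y_1\in[0,1)$, then $v\ge0$ on $[y_1,1]$. Let $v_-=\max(-v,0)$ on the cap $\{y>y_1\}$, extended by zero. If $v_-\not\equiv0$, multiplying (22) by $v_-$ and integrating gives
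$$\int|\nabla v_-|^2<d\int v_-^2 .$$
This is impossible for a function in $H_0^1$ of the hemisphere, and the claim follows.

Integration by parts in $y$ gives, with one positive constant $c_0$,
$$\overline u=c_0\int_0^1y\,(u-\tilde u)\,v\,d\nu,\qquad \overline{u^3}=c_0\int_0^1y\,(u-\tilde u)\,v\,\frac{u^2+\tilde u^2}2\,d\nu .$$
Note that $u-\tilde u>0$ for $y>0$. Since $\overline u>0$, the function $v$ is positive somewhere. By the claim, there is $y_1\in[0,1)$ with $v<0$ on $[0,y_1)$ and $v\ge0$ on $[y_1,1]$.

If $y_1=0$, then $\overline{u^3}>0$ at once. Otherwise $u(\pm y_1)=\pm\tau$ for some $\tau>0$. By monotonicity, $(u^2+\tilde u^2)/2$ is less than $\tau^2$ on $[0,y_1)$ and greater than $\tau^2$ on $(y_1,1]$. Hence $\overline{u^3}\ge\tau^2\,\overline u>0$.

So $0$ is the only transition state for $R\le R_c$. For $R>R_c$ the transition states are instantons, by Lemma 1(ii). By compactness and (7) they tend to $0$ as $R\downarrow R_c$, so they lie on the curve (14). If $C>0$, this gives local uniqueness and (2).

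It remains to treat $C=0$. By (12), $Y_2=g(dy^2-2)/(d+2)$. The measure $\mu$ is then proportional to
$$\Big(1+\frac{2gd}{d+2}\,sy+O(s^2)\Big)q^{d/2}dy .$$
The normalized weight $q^{d/2}dy$ has second moment $1/(d+3)$ and fourth moment $3/[(d+3)(d+5)]$. Thus
$$\overline{u^3}=\frac{3(3d-10)g}{(d+2)(d+3)(d+5)}\,s^4+O(s^5).$$
By (21), $\delta\sim c_1s^4$ with $c_1>0$. Since $\delta$ is analytic in $s$, it is increasing for small $s>0$, and local uniqueness follows. Along the branch,
$$\frac{dm}{d\delta}=-\frac{\langle|\nabla u|^2\rangle}{2d}\sim-\frac{s^2}{2(d+1)} .$$
Integration gives $V(0)-m\sim c\,\delta^{3/2}$. This proves Theorem 2(a).

### 5.2 First-order transitions

**Lemma 4.** Let $X$ be the sphere or the torus $(\mathbb R/2\pi\mathbb Z)^d$. If $Q(Y)<0$ for some first eigenfunction $Y$, there is a first-order transition at some $R_*<R_c$.

*Proof.* The path of constants shows that $m\le V(a)$. At $\lambda_c$, replace the part of this path near $a$ by the arc $t^2+s^4=r^2$, $s\ge0$, in (11). For small $r$ the energy along the arc is below $V(a)$. Hence $m(\lambda_c)<V(a)$.

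For small $\lambda$ all solutions are constant. Indeed, multiplying (1) by $u-\langle u\rangle$ and using the Poincaré inequality gives
$$\langle|\nabla u|^2\rangle\le\lambda\sigma^{-1}\max_I(-V'')\,\langle|\nabla u|^2\rangle .$$
So $m=V(a)$ for small $\lambda$. The function $m$ is nonincreasing and upper semicontinuous. Therefore $\{m<V(a)\}=(\lambda_*,\infty)$ with $0<\lambda_*<\lambda_c$.

Transition states for $\lambda\downarrow\lambda_*$ are nonconstant. A subsequence converges to a solution $u_*$ with energy at most $V(a)$. All three constant solutions are nondegenerate at $\lambda_*$, so $u_*$ is nonconstant by the implicit function theorem. By Lemma 1(i) its energy is exactly $m(\lambda_*)=V(a)$.

Take the path through $u_*$ from Lemma 1(i). Along it,
$$\mathcal E_\lambda=\mathcal E_{\lambda_*}-\tfrac12\big(\lambda_*^{-1}-\lambda^{-1}\big)\langle|\nabla u|^2\rangle .$$
Near $u_*$ the gradient term is bounded below by a positive constant. Elsewhere on the path $\mathcal E_{\lambda_*}$ is bounded away from $V(a)$. Hence $m(\lambda)\le V(a)-c(\lambda-\lambda_*)$ just above $\lambda_*$. ∎

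By (12), $C<0$ implies $Q(y)<0$. This proves Theorem 2(b).

### 5.3 Flat tori

On $(\mathbb R/2\pi\mathbb Z)^d$ take $Y=\sum_i\cos x_i$. Then
$$Y^2=\frac d2+\frac12\sum_i\cos2x_i+2\sum_{i<j}\cos x_i\cos x_j .$$
The operator $A$ acts on these three terms with eigenvalues $-1$, $3$ and $1$. It follows that
$$\langle Y^4\rangle=\frac{3d(2d-1)}8,\qquad\langle Y^2A^{-1}Y^2\rangle=\frac{d(6d-11)}{24},$$
and therefore
$$Q(Y)=\frac d{96}\big[9(2d-1)-2(6d-11)g^2\big].$$
By Lemma 4, for every $d\ge2$ the transition on the torus is of first order whenever
$$g^2>\frac{9(2d-1)}{2(6d-11)} .$$
The right side is $27/2$ for $d=2$ and $45/14$ for $d=3$.

## 6. Conclusion

The second-order transition found in [2] on the ring occurs on every sphere of dimension at most six, for every double well with $V''''>0$. It is the only transition at any radius.

In dimensions seven and higher, the transition out of the uniform state for a quartic well is of second order exactly when $g^2<3(d+2)/[2(d-6)]$. It is tricritical at equality and of first order beyond. The local Landau criterion is thus globally exact: no distant saddle overtakes the uniform one earlier. In particular, the quartic example of [2] has a second-order transition on spheres of all dimensions. In cubic periodic boxes, by contrast, strongly asymmetric quartic wells have a first-order transition in every dimension above one.

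Three questions remain open here. For $d\ge7$ we have not excluded further transitions at larger radii. On the torus we have not determined the order at small asymmetry. Finally, it would be of interest to derive (17), and its crossover form near $R_c$, from the renormalized stochastic dynamics on $S^2$ and $S^3$. Theorem 1 supplies the information about the saddle that such a proof would require.
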